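\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\area}{area}

\title[Convex Caps and Punctured Ovaloids]{Convex Caps and Isometric Immersions\\ of Punctured Ovaloids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed surface of positive curvature in Euclidean space admits infinitely many noncongruent isometric immersions once any two of its points are removed, while it remains rigid if only one point is removed. This settles the rigidity problem for punctured ovaloids, which Greene and Wu had solved in the class of embeddings. The new immersions wind around the line through the punctures. They are obtained by realizing the ovaloid as a convex surface in a cone of angle greater than $2\pi$, and studying the caps swept out by a half-plane which rotates about the axis of the cone.
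\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

How much of a convex surface can be removed before its metric ceases to determine its shape? Let $M\subset\R^3$ be an \emph{ovaloid}, i.e., a closed connected $C^\infty$ surface with positive Gauss curvature. An open subset of $M$ is \emph{rigid} if each of its $C^\infty$ isometric immersions into $\R^3$ is the restriction of an isometry of $\R^3$. Cohn-Vossen showed that $M$ itself is rigid, whereas removing an open set destroys rigidity \cite{leibin, pogorelov}. The question of whether a convex surface, for instance the sphere, stays rigid when finitely many points are deleted goes back to Greene and Wu \cite{gw1,gw2}, and is recorded in Ghomi's list of open problems \cite{ghomi:problems}. Greene and Wu proved that a finitely punctured ovaloid has only one isometric \emph{embedding}, up to congruence. For immersions the answer turns out to be almost the opposite.

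\begin{thm}[Main Theorem, First Version]\label{thm:main}
Let $M$ be an ovaloid, and $X\subset M$ be a closed set without interior points. Then $M-X$ is rigid if and only if $X$ has at most one point. If $X$ has two or more points, then $M-X$ admits infinitely many pairwise noncongruent $C^\infty$ isometric immersions into $\R^3$.
\end{thm}

The main content of this result is the existence statement. One instance of it is classical: the sphere minus two antipodal points may be wrapped several times around a spindle of constant curvature, see Example \ref{ex:spindle}. Similar examples arise whenever an ovaloid is a branched cover of another convex surface. All of these depend on a symmetry of the metric and on a special position of the punctures, and we know of no earlier examples which do not. In Theorem \ref{thm:main} the metric is arbitrary, and the two punctures may be as close together as one wishes. If they are joined by a cut, then we get more:

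\begin{cor}\label{cor:cut}
Let $X\subset M$ be a closed connected set without interior points, which has more than one point. Then $M-X$ admits uncountably many pairwise noncongruent $C^\infty$ isometric immersions into $\R^3$.
\end{cor}

Both statements follow from Theorem \ref{thm:main2} below, which realizes $M$ as a convex surface in a Euclidean cone of any angle greater than $2\pi$, with the singular line passing through two prescribed points of $M$.

One step of our proof resembles a construction in Ghomi's work \cite{ghomi:caps} on the torsion of the boundary of a locally convex surface. There a plane is turned about a line which touches the surface, so as to cut off larger and larger convex caps, and the geometry is read off from the position where this process stops. We turn a half-plane about the line through the two punctures. In a cone the rotation may last for more than one full turn, and the crux of the matter is to show that it never stops prematurely. The slicing argument of \cite{ghomi:caps}, which rests on a theorem of van Heijenoort \cite{vH}, gives the case of one puncture. The other main ingredient is Pogorelov's solution of Weyl's problem in Riemannian $3$-manifolds \cite{pogorelov}, see also Labourie \cite{labourie}.

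Deformations of convex surfaces with boundary, within the class of convex surfaces, were studied by Leibin \cite{leibin} and Shor \cite{shor}. Isolated singularities of surfaces with constant positive curvature, including nonembedded conical ones, have been described locally by G\'alvez, Hauswirth, and Mira \cite{ghm}. Their global results concern convex surfaces, where the intrinsic angle at each singular point is less than $2\pi$. In our surfaces that angle is exactly $2\pi$, so the singularities cannot be detected by the metric.

\section{Preliminaries}

\subsection{Classical results}
Throughout this work $M$ is an ovaloid, $d_M$ is its intrinsic distance, $K$ is its curvature, and $\kappa:=\min K>0$. \emph{Smooth} means $C^\infty$. A \emph{convex body} is a compact convex set with interior points, and a \emph{convex surface} in $\R^3$ is an open subset of the boundary of a convex body. A \emph{Cartan-Hadamard manifold} is a complete simply connected Riemannian manifold of nonpositive curvature. We need the following four known results.

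\begin{lem}[Pogorelov {\cite[Ch. VI]{pogorelov}}]\label{lem:weyl}
Let $N$ be a smooth Cartan-Hadamard $3$-manifold, $o\in N$, $p\in M$, and $\nu$ be the inward unit normal of $M$ at $p$. For each linear isometry $L\colon\R^3\to T_oN$ there is a unique smooth isometric embedding $F_L\colon M\to N$ such that $F_L(p)=o$, $dF_L=L$ on $T_pM$, and $F_L(M)$ bounds a convex body into which $L(\nu)$ points. The second fundamental form of $F_L$ is definite, and $F_L$ depends continuously on $L$ in the uniform topology.
\end{lem}

Pogorelov proves existence and uniqueness of the immersion with prescribed position, tangent frame, and side at one point, in any complete $3$-manifold whose curvature is less than a constant $c<\kappa$. Here we may take $c=\kappa/2$. Definiteness follows from the Gauss equation, and then $F_L$ is an embedding onto the boundary of a convex body by Alexander's theorem \cite{alexander}. The a priori estimates behind the existence theorem make the family $F_L$ precompact in the smooth topology, so continuity follows from uniqueness. See \cite{labourie} for another treatment of these estimates.

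\begin{lem}[Pogorelov {\cite[Ch. II, III]{pogorelov}}]\label{lem:pogorelov}
\emph{(i)} An intrinsic isometry from a smooth Riemannian surface of positive curvature onto a convex surface in $\R^3$ is a smooth embedding. \emph{(ii)} An intrinsic isometry between the boundaries of two convex bodies in $\R^3$ is the restriction of an isometry of $\R^3$.
\end{lem}

\begin{lem}[Alexandrov {\cite[Ch. III]{alexandrov}}]\label{lem:alexandrov}
Let $E_i\subset\R^3$ be convex bodies which converge to a convex body $E$, and $x_i$, $y_i\in\p E_i$ converge to $x$, $y$. Then the intrinsic distance of $x_i$, $y_i$ in $\p E_i$ converges to that of $x$, $y$ in $\p E$.
\end{lem}

Convergence of sets always refers to the Hausdorff distance. For a compact convex set $E\subset\R^3$ let $\omega_E$ and $\sigma_E$ be its Gauss curvature measure and its boundary area measure. On a smooth part of the boundary of a convex body these are $K\,dA$ and $dA$. If $\dim E\leq 1$, then $\sigma_E=0$. If $\dim E=2$, then $\sigma_E$ is twice the area on $E$, while $\omega_E$ vanishes on the relative interior of $E$.

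\begin{lem}[{\cite[Sec. 4.2]{schneider}}]\label{lem:measures}
If compact convex sets $E_i$ converge to $E$, then $\omega_{E_i}\to\omega_E$ and $\sigma_{E_i}\to\sigma_E$ weakly.
\end{lem}

\subsection{Cones and their smoothings}\label{subsec:cones}
Let $(r,\varphi,z)$ be cylindrical coordinates on $\R^3$, with $\varphi\in\R/2\pi\mathbf{Z}$. We write $o$ for the origin, $A:=\{r=0\}$ for the \emph{axis}, and $P_\varphi$ for the closed half-plane bounded by $A$ with angular coordinate $\varphi$. Set
$$
\Pi_\varphi:=P_\varphi\cup P_{\varphi+\pi}.
$$
Fix a real number $a>1$. The \emph{cone} $C=C_a$ is $\R^3$ with the length metric given by
$$
dr^2+a^2r^2d\varphi^2+dz^2.
$$
It is flat away from $A$, and has total angle $2\pi a$ about $A$. So $C$ is a CAT(0) space, and any two of its points are joined by a unique geodesic \cite{bh}. Each $\Pi_\varphi$ is convex in $C$ and is isometric to the Euclidean plane. An interval of angles of length $\lambda<\pi/a$ spans a \emph{wedge}, which is convex in $C$ and is isometric to a Euclidean wedge with dihedral angle $a\lambda$.

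To smooth $C$, take a smooth function $w\colon[0,\infty)\to[0,\infty)$ such that $w(0)=0$ and $w'$ is nondecreasing, with $w'=1$ near $0$ and $w'=a$ on $[1,\infty)$. Then $w(r)=a(r-c_0)$ for $r\geq 1$, where $0<c_0<1$. For $\e>0$ let $N_\e$ be $\R^3$ with the metric
$$
dr^2+w_\e(r)^2d\varphi^2+dz^2,\qquad w_\e(r):=\e\, w(r/\e).
$$
This is the product of a line and a surface of curvature $-w_\e''/w_\e\leq0$. Thus $N_\e$ is a smooth Cartan-Hadamard manifold. The axis is a geodesic in $N_\e$, and each $\Pi_\varphi$ is flat and totally geodesic, since it is fixed by a reflection. Define
$$
\psi_\e\colon N_\e\to C,\qquad \psi_\e(r,\varphi,z):=\big(\max\{r-c_0\e,0\},\,\varphi,\,z\big).
$$
Note that $\psi_\e$ is one-to-one, and preserves the Riemannian metric, on $\{r>\e\}$.

\begin{lem}\label{lem:psi}
For all $x$, $y\in N_\e$,
$$
d_C(\psi_\e(x),\psi_\e(y))\;\leq\; d_{N_\e}(x,y)\;\leq\; d_C(\psi_\e(x),\psi_\e(y))+2\e.
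$$
\end{lem}
\begin{proof}
The first inequality holds because $w_\e$ is convex, so that $w_\e(r)\geq a(r-c_0\e)$. For the second, take the geodesic from $\psi_\e(x)$ to $\psi_\e(y)$. It meets the convex tube $\psi_\e(\{r\leq\e\})$ in at most one segment. The parts outside this segment lift to $N_\e$ with the same length. The segment itself may be replaced by a path in $N_\e$ which runs radially to $A$, then along $A$, and then radially out again. This adds at most $2\e$ to the length.
\end{proof}

\subsection{Outline of the proof of the main theorem}
When $a=m$ is an integer, multiplying $\varphi$ by $m$ gives a locally isometric $m$-fold covering of the complement of a line in Euclidean space by $C-A$. So we look for a convex surface in $C$ which is isometric to $M$, and meets $A$ precisely at two given points $p$, $q$.

In Section \ref{sec:existence} we find such a surface in $N_\e$, by applying Brouwer's theorem to the embeddings of Lemma \ref{lem:weyl}. In Section \ref{sec:limit} we let $\e\to0$, and show that the limit is smooth away from $A$. The danger is that the surfaces might slip off the axis in the limit, and leave us with a body that lies on one side of $A$. To rule this out, in Section \ref{sec:caps} we rotate a half-plane about $A$ for as long as it cuts the limit. If the rotation were to stop, then the cap which has been swept out would end in a straight edge, and this is incompatible with positive curvature. The proof is completed in Section \ref{sec:proof}. But first we deal with the case of a single puncture.

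\section{Rigidity with One Puncture}

The result of this section is the easier half of Theorem \ref{thm:main}.

\begin{prop}\label{prop:one}
For any $p\in M$, $M-\{p\}$ is rigid.
\end{prop}

We use the following form of the slicing argument in \cite[Sec. 4.4]{ghomi:caps}.

\begin{lem}\label{lem:slice}
Let $f\colon M\to\R^3$ be continuous, and be a smooth immersion with positive curvature on $M-\{p\}$. Suppose that $f(M-\{p\})$ lies in an open half-space whose boundary contains $f(p)$. Then $f$ is a homeomorphism onto the boundary of a convex body.
\end{lem}
\begin{proof}
We may assume that the half-space is $\{z>0\}$. It is preserved by the projective involution $\tau(x,y,z):=(x/z,y/z,1/z)$. The immersion $\tau\circ f$ of $M-\{p\}$ has positive curvature. It is proper, since its last coordinate tends to infinity at $p$, and so it is complete. By van Heijenoort's theorem \cite{vH}, it is an embedding onto the boundary of a convex set, which must lie in $\{z>0\}$. Applying $\tau$ again, we find that $f$ embeds $M-\{p\}$ in the boundary of a convex body. Thus $f$ embeds the sphere $M$ in that boundary, and consequently is onto it.
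\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:one}]
Let $f\colon M-\{p\}\to\R^3$ be a smooth isometric immersion. Removing a point does not change $d_M$. So $f$ is $1$-Lipschitz and extends continuously to $M$. We claim that $f$ is a homeomorphism of $M$ onto the boundary of a convex body $E$.

If some height function $\langle u,f\rangle$, $u\in\Sph^2$, attains its maximum only at $p$, then the claim follows from Lemma \ref{lem:slice}. So suppose that every height function has a maximum point in $M-\{p\}$. Let $n\colon M-\{p\}\to\Sph^2$ be the Gauss map of $f$, oriented so that the surface curves away from $n$. Then $n=u$ at any maximum point of $\langle u,f\rangle$ in $M-\{p\}$. So $n$ is onto. But $n$ is a local diffeomorphism whose Jacobian has integral $\int_MK=4\pi$. Hence $n$ is one-to-one. It follows that each $x\in M-\{p\}$ is the only maximum point of $\langle n(x),f\rangle$ in $M-\{p\}$. Therefore $f$ maps $M-\{p\}$ injectively into the boundary of $E:=\conv f(M)$, and this map is open by invariance of domain. In particular $f(p)\neq f(x)$ for $x\neq p$, for otherwise points near $p$ would have the same images as points near $x$. So $f$ embeds $M$ in $\p E$, which proves the claim.

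Now $f$ and $f^{-1}$ preserve the length of curves which avoid $p$ and $f(p)$ respectively. A shortest path passes through any point at most once. Thus $f\colon M\to\p E$ is an intrinsic isometry, and Lemma \ref{lem:pogorelov}(ii) completes the proof.
\end{proof}

\section{Existence of Surfaces through the Axis}\label{sec:existence}

From now on $p$, $q$ are fixed distinct points of $M$. The main result of this section is:

\begin{prop}\label{prop:axis}
For every $\e>0$ there is a smooth isometric embedding $F_\e\colon M\to N_\e$, with definite second fundamental form, which bounds a convex body $B_\e$ and satisfies $F_\e(p)=o$ and $F_\e(q)\in A$.
\end{prop}
\begin{proof}
Let $\nu$ be the inward unit normal of $M$ at $p$, and
$$
H:=\{v\in\Sph^2\mid \langle v,\nu\rangle\geq0\}.
$$
Let $e\in T_oN_\e$ be a unit vector tangent to $A$, and $L\colon\R^3\to T_oN_\e$ be a linear isometry with $L(\nu)=e$. For $v\in H$ let $R_v$ be the rotation which takes $v$ to $\nu$ along the shortest arc, and set $L_v:=L\circ R_v$. Then $L_v$ depends continuously on $v$, and $L_v(v)=e$.

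Let $F_v:=F_{L_v}$ be the embedding given by Lemma \ref{lem:weyl}. Since $F_v(q)\neq o$, we may define $\xi(v)\in T_oN_\e$ as the initial unit vector of the geodesic from $o$ to $F_v(q)$. This geodesic lies in the convex body bounded by $F_v(M)$, whose inward normal at $o$ is $L_v(\nu)$. Hence $\langle\xi(v),L_v(\nu)\rangle\geq0$. So we obtain a continuous map
$$
H\ni v\longmapsto L_v^{-1}(\xi(v))\in H.
$$
By Brouwer's theorem it has a fixed point $v$. Then $\xi(v)=L_v(v)=e$, which means that $F_v(q)\in A$. Thus $F_\e:=F_v$ is the desired embedding.
\end{proof}

The half-planes $P_\varphi$ cut these surfaces along arcs which cannot be short:

\begin{lem}\label{lem:meridian}
The set $B_\e\cap A$ is the segment with end points $F_\e(p)$, $F_\e(q)$, and all its other points lie in $\inte B_\e$. Furthermore, for every $\varphi$, the diameter of $B_\e\cap P_\varphi$ is at least $d_M(p,q)/\pi$.
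\end{lem}
\begin{proof}
Since the second fundamental form is definite, no point of $\p B_\e$ is an interior point of a geodesic segment contained in $B_\e$. This gives the first statement. It follows that $B_\e\cap P_\varphi$ is a planar convex body, bounded by $B_\e\cap A$ and an arc in $\p B_\e$ which joins $F_\e(p)$ to $F_\e(q)$. That arc has length at least $d_M(p,q)$, while the perimeter of a planar convex body is at most $\pi$ times its diameter.
\end{proof}

\section{Structure of the Limit}\label{sec:limit}

The maps $\psi_\e\circ F_\e\colon M\to C$ are $1$-Lipschitz and send $p$ to $o$. Further, $B_\e$ lies in the ball about $o$ whose radius is the intrinsic diameter $D$ of $M$. So, along a sequence $\e\to0$,
$$
\psi_\e\circ F_\e\to f\quad\text{uniformly},\qquad\text{and}\qquad\psi_\e(B_\e)\to B,
$$
for a $1$-Lipschitz map $f\colon M\to C$ and a compact set $B\subset C$. We will pass to further subsequences without comment. By Lemma \ref{lem:psi}, midpoints in $N_\e$ converge to midpoints in $C$. The latter are unique, and so $B$ is convex. Set
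$$
Z:=f^{-1}(A).
$$
Then $p$, $q\in Z$. Here we describe $f$ on the rest of $M$.

\begin{prop}\label{prop:limit}
The set $B$ has interior points, and $f$ is a smooth isometric embedding of $M-Z$ onto $\p B-A$.
\end{prop}

First we check that there is something to describe.

\begin{lem}\label{lem:nonempty}
$Z\neq M$.
\end{lem}
\begin{proof}
Suppose that $Z=M$, and let $\eta>0$. For small $\e$ the surface $F_\e(M)$, and hence $B_\e$, lies in the convex cylinder $\{r\leq\eta,\ |z|\leq D\}$ of $N_\e$. The nearest point projection onto $B_\e$ is $1$-Lipschitz \cite{bh}, and maps the boundary of this cylinder onto $\p B_\e$. Since $w_\e(r)\leq ar$, it follows that $\area(M)\leq 4\pi aD\eta+2\pi a\eta^2$. This is absurd for small $\eta$.
\end{proof}

Next fix $x\in M-Z$. Choose $\rho>0$ so small that the closure of the open ball $U\subset C$ of radius $3\rho$ about $f(x)$ is disjoint from $A$, and is isometric to a Euclidean ball. For small $\e$ we identify $\ol U$ with its preimage under $\psi_\e$. Segments in $\ol U$ are then geodesics of $N_\e$. So
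$$
E_\e:=B_\e\cap\ol U
$$
is a Euclidean convex set. We may assume that $E_\e$ converges to a compact convex set $E$. Then $E\cap U=B\cap U$.

\begin{lem}\label{lem:solid}
$E$ has interior points.
\end{lem}
\begin{proof}
Within $U$ the boundary of $E_\e$ is a smooth surface with curvature at least $\kappa$. Thus $\omega_{E_\e}\geq\kappa\,\sigma_{E_\e}$ on $U$, and Lemma \ref{lem:measures} yields
\begin{equation}\label{eq:measures}
\omega_E\geq\kappa\,\sigma_E\quad\text{on } U.
\end{equation}
For small $\e$, $F_\e$ maps the intrinsic ball of radius $\rho$ about $x$ into the closed ball of radius $2\rho$ about $f(x)$. The area of the former ball does not depend on $\e$. So $\sigma_E(U)>0$, again by Lemma \ref{lem:measures}. In particular $\dim E\geq2$. If $\dim E=2$, then $\omega_E$ vanishes on the relative interior of $E$, which carries $\sigma_E$. This contradicts \eqref{eq:measures}.
\end{proof}

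\begin{proof}[Proof of Proposition \ref{prop:limit}]
By the last two lemmas $B$ has interior points. Keep the above notation, and let $V$ be the open intrinsic ball of radius $\rho/4$ about $x$. If $y$, $y'\in V$, and $\e$ is small, then $d_M(y,y')$ equals the intrinsic distance of $F_\e(y)$ and $F_\e(y')$ in $\p E_\e$. Indeed, paths of length less than $\rho/2$ which start at $F_\e(y)$ stay in $U$, where $\p E_\e$ coincides with $F_\e(M)$. So, by Lemmas \ref{lem:alexandrov} and \ref{lem:solid}, $f\colon V\to\p E$ preserves intrinsic distances. By invariance of domain $f(V)$ is open in $\p E\cap U=\p B\cap U$. Hence $f$ is a smooth isometric embedding on $V$, by Lemma \ref{lem:pogorelov}(i).

If $f(x')=f(x)$ for some $x'\in M$, then the intrinsic distance of $F_\e(x)$ and $F_\e(x')$ in $\p E_\e$ tends to zero by Lemma \ref{lem:alexandrov}. Thus $d_M(x,x')=0$. So $f$ is an injective open map of $M-Z$ into $\p B-A$.

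Finally take a point of $B-A$ which is not in $f(M)$. A small ball about it misses $\p B_\e$, and meets $B_\e$, for all small $\e$. So that ball lies in $B_\e$, and hence in $B$. Therefore $\p B-A\subset f(M)$, which completes the proof.
\end{proof}

\section{Extension of Caps}\label{sec:caps}

Let $J:=B\cap A$, which is a point or a segment. We say that $P_\varphi$ \emph{cuts} $B$ if it contains a point of $B-A$, and let $S\subset\R/2\pi\mathbf{Z}$ be the set of all such $\varphi$. By a \emph{cap} we mean the part of $\p B-A$ which is swept out by $P_\varphi$ as $\varphi$ ranges over an interval in $S$. The cap is \emph{maximal} if this interval is a component of $S$. Since $B$ has interior points, so does $S$. We show that a maximal cap goes all the way around the axis:

\begin{prop}\label{prop:caps}
$J$ is a segment of positive length, every half-plane $P_\varphi$ cuts $B$, and the points of $J$ other than its end points lie in $\inte B$.
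\end{prop}

The first step is to show that the two punctures do not merge.

\begin{lem}\label{lem:J}
$J$ is not a point.
\end{lem}
\begin{proof}
Suppose that $J=\{o\}$. By Lemmas \ref{lem:meridian} and \ref{lem:psi}, each set $B\cap P_\varphi$ has positive diameter. So every $P_\varphi$ cuts $B$. Given $\varphi$, fix a point $y\in B-A$ in $P_{\varphi+\pi}$. If $y'\in B-A$ lies in $P_\varphi$, then the geodesic $yy'$ is a line segment in the plane $\Pi_\varphi$, and crosses $A$ at a point of $J$, that is, at $o$. Hence $B\cap P_\varphi$ lies on the line through $y$ and $o$. Since $\varphi$ was arbitrary, $B$ has no interior points, contrary to Proposition \ref{prop:limit}.
\end{proof}

The next observation is a one-sided version of Alexandrov's principle that a convex surface with curvature bounded away from zero contains no line segment, see \cite[Ch. II]{pogorelov}.

\begin{lem}\label{lem:thin}
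Let $u$ be a smooth convex function on $(-b,b)\times(0,\delta)$. Suppose that $0\leq u\leq\eta\delta$ for some $\eta>0$, and $\det D^2u\geq\kappa$. Then $\kappa\leq64\eta^2/b^2$.
\end{lem}
\begin{proof}
Set
$$
g(x,y):=\Big(\frac xb\Big)^2+\Big(\frac{2y}{\delta}-1\Big)^2,\qquad v:=2\eta\delta\, g.
$$
The ellipse $\{g\leq3/4\}$ is a compact subset of the domain of $u$. We have $u-v\geq0$ at its center, and $u-v<0$ on its boundary. So $u-v$ has an interior maximum point. There $0\leq D^2u\leq D^2v$, and thus
$$
\kappa\leq\det D^2v=\frac{4\eta\delta}{b^2}\cdot\frac{16\eta}{\delta}=\frac{64\eta^2}{b^2}.\qedhere
$$
\end{proof}

It is important that $\delta$ does not appear in the last estimate. We can now show that caps always extend.

\begin{lem}[The extension property]\label{lem:extend}
$S=\R/2\pi\mathbf{Z}$.
\end{lem}
\begin{proof}
If two points of $S$ are less than $\pi/a$ apart, then $S$ contains the short interval between them. Indeed the corresponding wedge is a convex Euclidean wedge, and so a segment which joins points of $B-A$ on its two faces crosses all the intermediate half-planes away from $A$.

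Suppose that $S$ is not the whole circle. Take a component of $S$ which has interior points, and let $\varphi_0$ be its final end point. By the previous paragraph, $S$ has no points immediately beyond $\varphi_0$. So there is $0<\alpha<\pi/(2a)$ such that
$$
[\varphi_0-\alpha,\varphi_0)\subset S,\qquad\text{and}\qquad(\varphi_0,\varphi_0+\alpha]\cap S=\emptyset.
$$
Identify the wedge $W$ spanned by $[\varphi_0-\alpha,\varphi_0+\alpha]$ with a Euclidean wedge. Choose Cartesian coordinates $(x,y,t)$ in which $A$ is the $x$-axis, $P_{\varphi_0}=\{t=0,\ y\geq0\}$, and $t>0$ on the side where $\varphi<\varphi_0$. By Lemma \ref{lem:J} we may also arrange that $J$ is the segment $|x|\leq2b$ of the $x$-axis, where $b>0$. Then $B\cap W$ is a Euclidean convex set which lies in $\{t\geq0\}$.

Let $0<\eta<\tan(a\alpha)$. The half-plane $\{t=\eta y,\ y\geq0\}$ cuts $B$. So it meets $B$ in a set which contains a nondegenerate triangle with base $J$. Consequently there is $\delta>0$ such that
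$$
(x,y,\eta y)\in B\cap W\quad\text{for all }|x|\leq b,\ 0\leq y\leq\delta.
$$
For $(x,y)\in(-b,b)\times(0,\delta)$ set
$$
u(x,y):=\min\{t\mid(x,y,t)\in B\cap W\}.
$$
Then $u$ is convex, and $0\leq u\leq\eta y\leq\eta\delta$. Its graph lies in the interior of $W$, and therefore is a part of $\p B-A$. By Proposition \ref{prop:limit}, this graph is a smooth surface with curvature $K\geq\kappa$. It has no vertical tangent planes, because a convex function is locally Lipschitz. So $u$ is smooth, and
$$
\det D^2u=K(1+|\nabla u|^2)^2\geq\kappa.
$$
Lemma \ref{lem:thin} now gives $\kappa\leq64\eta^2/b^2$. But $b$ is fixed, while $\eta$ may be arbitrarily small. This is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:caps}]
The first two statements are Lemmas \ref{lem:J} and \ref{lem:extend}. For the third, divide $C$ into finitely many wedges, each spanned by an interval of length less than $\pi/a$. Both faces of each wedge contain a point of $B-A$. These two points together with $J$ span a tetrahedron in $B$. If $y\in J$ is not an end point, then the tetrahedron contains a neighborhood of $y$ in the wedge. So $y\in\inte B$.
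\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

It remains to show that nothing other than the punctures reaches the axis, and then to develop the cone into Euclidean space.

\subsection{The tips}

\begin{prop}\label{prop:tips}
$Z=\{p,q\}$ and $f(p)\neq f(q)$. Furthermore, $\varphi\circ f$ has degree $\pm1$ on a loop which generates the fundamental group of $M-\{p,q\}$.
\end{prop}
\begin{proof}
Let $o'=(0,0,z_0)$ be the midpoint of $J$. By Proposition \ref{prop:caps} there is $\rho>0$ such that the two circles $\{r=\rho,\ z=z_0\pm\rho\}$ of $C$ lie in $\inte B$. By Proposition \ref{prop:limit} they are disjoint from $f(M)$. So each has a connected neighborhood which, for small $\e$, misses $\psi_\e(\p B_\e)$ and meets $\psi_\e(B_\e)$. Hence the preimages of both circles lie in $B_\e$. It follows that, for every $\varphi$ and all small $\e$ independent of $\varphi$, the planar convex body
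$$
G_{\e,\varphi}:=B_\e\cap\Pi_\varphi
$$
contains the disk of radius $\rho$ about $o'$. It also lies in the disk of radius $2D$ about $o'$. Thus $\p G_{\e,\varphi}$ is a radial graph about $o'$, and the length of any arc of it is at most a constant times the angle which the arc subtends at $o'$. This constant depends only on $\rho$ and $D$. By Lemma \ref{lem:meridian}, $\p G_{\e,\varphi}$ meets $A$ precisely at $F_\e(p)$ and $F_\e(q)$. These points are at least $2\rho$ apart, so $f(p)\neq f(q)$.

Now let $x\in Z$. For each $\e$ choose $\varphi$ so that $F_\e(x)\in\Pi_\varphi$. The set $G_{\e,\varphi}$ contains the interior point $o'$ of $B_\e$, and so its boundary is $\p B_\e\cap\Pi_\varphi$. The distance from $F_\e(x)$ to $o'$ is at least $\rho$, while its distance to $A$ tends to zero. Hence the angle at $o'$ between $F_\e(x)$ and one of $F_\e(p)$, $F_\e(q)$ tends to zero. So $F_\e(x)$ is joined to one of these points by an arc in $\p B_\e$ whose length tends to zero. Since $F_\e$ is isometric, $x=p$ or $x=q$.

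Finally, projection along the rays from $o'$ preserves $\varphi$, and maps $\p B_\e-A$ homeomorphically onto a sphere minus its poles. Thus $\varphi\circ F_\e$ has degree $\pm1$ on a generating loop in $M-\{p,q\}$. The image of this loop under $f$ avoids $A$. So $\varphi\circ f$ has the same degree, by uniform convergence.
\end{proof}

\subsection{Finishing the proof}
We have now obtained the following refinement of the existence part of Theorem \ref{thm:main}.

\begin{thm}[Main Theorem, Full Version]\label{thm:main2}
Let $M$ be an ovaloid, $p$, $q\in M$ be distinct points, and $a>1$. Then there is a homeomorphism $f$ of $M$ onto the boundary of a convex body in $C_a$ such that $f^{-1}(A)=\{p,q\}$, and $f$ is a smooth isometric embedding on $M-\{p,q\}$.

Consequently, for every integer $m\geq1$ there is a continuous map $f_m\colon M\to\R^3$ which is a smooth isometric immersion on $M-\{p,q\}$ and has the following properties: $f_m(p)\neq f_m(q)$, the line through these two points is disjoint from $f_m(M-\{p,q\})$, and the image of a generating loop of $M-\{p,q\}$ winds $\pm m$ times around that line.
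\end{thm}
\begin{proof}
By Propositions \ref{prop:limit} and \ref{prop:tips}, $f$ is one-to-one, and embeds $M-\{p,q\}$ smoothly and isometrically onto $\p B-A$. By continuity $f(p)$, $f(q)\in\p B$. By Proposition \ref{prop:caps}, $\p B$ has at most two points on $A$. So $f(M)=\p B$, which proves the first statement.

Let $f_1$ be the inclusion map of $M$. For $m\geq2$ take $a=m$, and let $f_m$ be the composition of $f$ with
$$
C_m\ni(r,\varphi,z)\longmapsto(r\cos m\varphi,\ r\sin m\varphi,\ z)\in\R^3.
$$
This map is a local isometry away from $A$, is one-to-one on $A$, and sends no other point to the $z$-axis. The winding number is $\pm m$ by Proposition \ref{prop:tips}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $X$ has at most one point, then $M-X$ is rigid by Proposition \ref{prop:one}. Otherwise choose distinct points $p$, $q\in X$, and restrict the maps $f_m$ to $M-X$. Suppose that $f_n=T\circ f_m$ on $M-X$ for an isometry $T$ of $\R^3$. Since $M-X$ is dense, this equation holds on all of $M$. So $T$ takes the line through $f_m(p)$, $f_m(q)$ to the line through $f_n(p)$, $f_n(q)$. Comparing winding numbers gives $m=n$.
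\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cut}]
Choose distinct points $p$, $q\in X$, let $1<a<3/2$, and let $f=(r,\varphi,z)$ be given by Theorem \ref{thm:main2}. Since $X$ is connected, every loop in $M-X$ is null-homologous in $M-\{p,q\}$. So $\varphi$ lifts to a real valued function $\tilde\varphi$ on $M-X$, and
$$
g_a:=(r\cos a\tilde\varphi,\ r\sin a\tilde\varphi,\ z)
$$
is a smooth isometric immersion of $M-X$ into $\R^3$. Its second fundamental form is that of $f$, and so it extends smoothly to $M-\{p,q\}$. By the fundamental theorem of surfaces, this extension determines an immersion of the universal cover of $M-\{p,q\}$ up to congruence. The monodromy of that immersion is a rotation through the angle $\pm2\pi a$.

If $g_a$ and $g_{a'}$ are congruent, then their second fundamental forms, taken with respect to the outward normals, agree on the dense set $M-X$, and hence on $M-\{p,q\}$. So the two monodromies are conjugate, and $\cos2\pi a=\cos2\pi a'$. Thus $a=a'$.
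\end{proof}

\section{Examples}

We close with the one case where the immersions are classical, and with some remarks on the scope of the results.

\begin{example}[Antipodal punctures]\label{ex:spindle}
Write the metric of $\Sph^2$ minus its poles as $dt^2+\cos^2t\,d\varphi^2$, where $|t|<\pi/2$. For each integer $m\geq1$,
$$
(t,\varphi)\longmapsto\left(\frac{\cos t}{m}\cos m\varphi,\ \frac{\cos t}{m}\sin m\varphi,\ \int_0^t\sqrt{1-\frac{\sin^2s}{m^2}}\;ds\right)
$$
is an isometric immersion. It covers a convex spindle $m$ times, and has the properties of $f_m$ in Theorem \ref{thm:main2}. No such covering is available for a general metric, since a nontrivial branched covering of a convex surface forces distinct regions of $M$ to be isometric.
\end{example}

\begin{example}[Flat faces]
The bound $\kappa>0$ is essential in Lemma \ref{lem:extend}. Take a smooth closed convex surface with a planar face, and two points $p$, $q$ in the interior of that face. The region of $C_a$ spanned by an interval of angles of length $\pi/a$ is convex, and is isometric to a Euclidean half-space. Place the surface in this half-space, with its face on the boundary and with $p$, $q$ on $A$. Then it bounds a convex body in $C_a$ whose maximal cap ends after a rotation through $\pi/a$. Accordingly we make no claim about convex surfaces whose curvature is allowed to vanish.
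\end{example}

\begin{note}
For $m\geq2$ neither singularity of $f_m$ is removable. Indeed, if $f_m$ were a smooth immersion near one puncture, then it would be congruent to $f_1$ by Proposition \ref{prop:one}. Also $f_m$ is not an embedding of $M-\{p,q\}$, by the theorem of Greene and Wu \cite{gw1,gw2}. So each $f_m$ is an example which shows that their embeddedness hypothesis cannot be dropped, for any ovaloid and any two punctures.
\end{note}

\begin{note}
Rigidity in this work means uniqueness up to congruence. We do not assert that a finitely punctured ovaloid can be bent continuously, and the maps $f_m$ are distinguished by a discrete invariant. We also do not know whether $f_m$ is unique for each $m$, or whether every isometric immersion of a twice punctured ovaloid is one of the maps described in Theorem \ref{thm:main2}.
\end{note}

\end{document}
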